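# A short proof of the vanishing criterion for Lie elements in free Novikov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mashurov and Sartayev proved that a multilinear element of a free Novikov algebra is a Lie element if and only if its symbol vanishes on an explicit finite set of integer points. Their proof, and the later one by Dotsenko, Mashurov and Sartayev, rest on Molev's work on the Lie algebra of vector fields on the line. We give a direct proof by induction on the number of variables. It uses only Newton interpolation, Euler's identity for homogeneous polynomials, and averaging over permutations.

## 1. Introduction

Let $K$ be a field of characteristic $0$. Let $K\{X\}=K[x_i^{(r)}:1\le i\le n,\ r\ge0]$ be the algebra of differential polynomials in $x_1,\dots,x_n$, with derivation $f\mapsto f'$. Put
$$f\circ g=fg',\qquad [f,g]=fg'-gf'.$$
Dzhumadil'daev and Löfwall [2] showed that the $\circ$-subalgebra generated by $x_1,\dots,x_n$ is the free Novikov algebra. Its multilinear component $\mathrm{Nov}(n)$ has as a basis the monomials $x_1^{(\alpha_1)}\cdots x_n^{(\alpha_n)}$ with $\alpha_1+\dots+\alpha_n=n-1$. We need this result only to state Theorem A.

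A *Lie monomial* is a generator $x_i$ or an iterated bracket of generators. A *Lie element* is a linear combination of Lie monomials. The bracket respects the multigrading, so a multilinear Lie element is a linear combination of multilinear Lie monomials.

For $A\subseteq\{1,\dots,n\}$, the linear map
$$\prod_{i\in A}x_i^{(\alpha_i)}\longmapsto\prod_{i\in A}t_i^{\alpha_i}$$
is a bijection from the differential polynomials multilinear in $(x_i)_{i\in A}$ onto $K[t_i:i\in A]$. The image $P_f$ of $f$ is its *symbol*.

**Theorem A** (Mashurov–Sartayev [4, Theorem 1.1]). *Let $n\ge2$. An element $f\in\mathrm{Nov}(n)$ is a Lie element if and only if $P_f(a)=0$ for every $a\in\mathbb Z^n$ with all $a_i\le1$ and $a_1+\dots+a_n\ge2$.*

### Previous work

The vanishing conditions go back to Kontsevich and were recorded in [3]; see the historical comment in [1, §3.2]. Their necessity is easy, and the content of Theorem A is their sufficiency. Molev [5] proved that the multilinear Lie elements form an $S_n$-module isomorphic to the module of harmonic polynomials of degree $n-1$ in $n$ variables.

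The proof of sufficiency in [4] is a comparison of dimensions. It converts the vanishing conditions into differential equations and proves a specialization lemma using flows on a jet space. It then bounds the dimension of a mixed symmetry component for every partition of $n$, using a homogeneous interpolation lemma of Molev. A Hilbert series computation matches these bounds with Molev's theorem, and the Pieri rules finish the argument.

Dotsenko, Mashurov and Sartayev [1] rewrote the proof and showed that the vanishing conditions characterize the equivariant operations on vector fields on the line. Their proof also uses Molev's results. As they explain in [1, §4], a large part of it adapts Molev's proof of his theorem.

### What is new

The contribution of this note is a proof that constructs the required Lie expression directly. It uses neither of Molev's results, no dimension count, and no irreducible representations of $S_n$. It also does not pass through the differential form of the criterion.

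The idea is to treat products of Lie monomials along with single ones. Write $\mathbb N=\{0,1,2,\dots\}$, $\mathbf 1=(1,\dots,1)$ and $|b|=\sum_i b_i$. Call $P\in K[t_1,\dots,t_n]$ *admissible of degree $d$* if it is homogeneous of degree $d$ (possibly zero) and
$$P(\mathbf 1-b)=0\qquad\text{for all }b\in\mathbb N^n\text{ with }|b|<d .$$
Adjoining a variable on which $P$ does not depend does not affect admissibility. For $0\le d<n$, define two spaces:

- $Z(n,d)$ is the space of admissible polynomials of degree $d$ in $t_1,\dots,t_n$.
- $L(n,d)$ is the span of the symbols of those products of $n-d$ Lie monomials that are multilinear in $x_1,\dots,x_n$. The product here is the ordinary commutative product of $K\{X\}$.

Both spaces are stable under permutations of the variables.

**Theorem B.** *For $0\le d<n$ we have $Z(n,d)=L(n,d)$.*

Theorem A is the case $d=n-1$, because for $a=\mathbf 1-b$ the inequality $|b|<n-1$ says that $\sum_i a_i\ge2$.

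The proof rests on two observations. An admissible polynomial that is skew-symmetric in two variables lies in $L(n,d)$, by induction on $n$. A symmetric admissible polynomial of positive degree is zero. Averaging over $S_n$ then gives the theorem.

## 2. Three lemmas

Let $f$ and $g$ be multilinear in disjoint sets of variables, indexed by $A$ and $B$, and put $\sigma_A=\sum_{i\in A}t_i$. The Leibniz rule gives $P_{f'}=\sigma_AP_f$. Hence
$$P_{fg}=P_fP_g,\qquad P_{[f,g]}=(\sigma_B-\sigma_A)P_fP_g. \tag{1}$$

**Lemma 1.** $L(n,d)\subseteq Z(n,d)$.

*Proof.* Suppose that $P_f$ and $P_g$ are admissible of degrees $p$ and $q$. Let $b_A$ and $b_B$ denote the two parts of $b\in\mathbb N^{A\cup B}$. If $P_fP_g$ is nonzero at $\mathbf 1-b$, then $|b_A|\ge p$ and $|b_B|\ge q$. So $P_{fg}$ is admissible of degree $p+q$.

Suppose moreover that $p=|A|-1$ and $q=|B|-1$. If $|b|\le p+q$ and $P_fP_g$ is nonzero at $\mathbf 1-b$, then $|b_A|=p$ and $|b_B|=q$, so $\sigma_A=\sigma_B=1$ at that point. By (1), $P_{[f,g]}$ is admissible of degree $p+q+1$.

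A generator has symbol $1$. By induction, the symbol of a multilinear Lie monomial in $m$ variables is admissible of degree $m-1$. Taking products proves the lemma. ∎

The next lemma is standard Newton interpolation. It is also used in [1] and [4].

**Lemma 2.** *If $F\in K[y_1,\dots,y_m]$ has degree at most $r$ and vanishes at all $b\in\mathbb N^m$ with $|b|\le r$, then $F=0$.*

*Proof.* Write $F=\sum_{|\alpha|\le r}c_\alpha\prod_i\binom{y_i}{\alpha_i}$. If $F\ne0$, choose $\beta$ with $c_\beta\ne0$ and $|\beta|$ minimal. The term indexed by $\alpha$ vanishes at $\beta$ unless $\alpha_i\le\beta_i$ for all $i$. Hence $F(\beta)=c_\beta\neq0$, a contradiction. ∎

**Lemma 3.** *A symmetric admissible polynomial $P(t_1,\dots,t_n)$ of degree $d\ge1$ is zero.*

*Proof.* Put $Q_m=P(t_1,\dots,t_m,1,\dots,1)$. We show by induction that $Q_m=0$ for $0\le m\le n$. First, $Q_0=P(\mathbf 1)=0$ because $d\ge1$.

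Let $m\ge1$ and suppose that $Q_{m-1}=0$. Set $t_m=\dots=t_n=1$ in Euler's identity
$$\sum_{i=1}^n t_i\,\partial_iP=d\cdot P,\qquad \partial_i=\partial/\partial t_i .$$
The right side and the terms with $i<m$ vanish, since $Q_{m-1}=0$. By symmetry, each of the remaining $n-m+1$ terms equals $(\partial_mQ_m)|_{t_m=1}$. Thus both $Q_m$ and $\partial_mQ_m$ vanish at $t_m=1$, so $(t_m-1)^2$ divides $Q_m$. By symmetry again,
$$Q_m=R\cdot\prod_{i=1}^m(t_i-1)^2,\qquad \deg R\le d-2m .$$
If $d<2m$, then $R=0$. Otherwise, take any $b\in\mathbb N^m$ with $|b|\le d-2m$. We have $-b=\mathbf 1-(b+\mathbf 1)$ and $|b+\mathbf 1|\le d-m<d$, so $Q_m(-b)=0$ by admissibility of $P$. No coordinate of $-b$ equals $1$, so $R(-b)=0$. Lemma 2, applied to $R(-y)$, gives $R=0$. In both cases $Q_m=0$.

Finally, $P=Q_n=0$. ∎

## 3. Proof of Theorem B

By Lemma 1, it remains to prove $Z(n,d)\subseteq L(n,d)$. We use induction on $n$. For $d=0$ both spaces consist of the constants, since $x_1\cdots x_n$ has symbol $1$. This covers $n=1$. Now let $1\le d<n$, and assume the theorem for fewer than $n$ variables.

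**Claim.** *If $P\in Z(n,d)$ changes sign under a transposition of two variables, then $P\in L(n,d)$.*

The Claim implies the theorem. Indeed, it gives $P-\tau P\in L(n,d)$ for every $P\in Z(n,d)$ and every transposition $\tau$. Transpositions generate $S_n$, so $S_n$ acts trivially on $Z(n,d)/L(n,d)$. Hence every $P\in Z(n,d)$ satisfies
$$P\equiv\frac1{n!}\sum_{\pi\in S_n}\pi P \pmod{L(n,d)},$$
and the right side is zero by Lemma 3.

*Proof of the Claim.* We may assume that $P\ne0$ and that the two variables are $t_1,t_2$. Then $t_2-t_1$ divides $P$. Let $s$ be the total degree of $P$ in $t_1,t_2$, so that $1\le s\le d$. We use a second induction, on $s$. The part of $P$ of degree $s$ in $t_1,t_2$ has the form
$$P^{\mathrm{top}}=(t_2-t_1)\sum_{i+j=s-1}t_1^it_2^j\,B_{ij}(t_3,\dots,t_n), \tag{2}$$
where each $B_{ij}$ is homogeneous of degree $d-s$.

Each $B_{ij}$ is admissible. To see this, fix $c\in\mathbb N^{n-2}$ with $|c|<d-s$. The polynomial $P(t_1,t_2,\mathbf 1-c)$ has degree at most $s$, and it vanishes at $(1-b_1,1-b_2)$ for all $b\in\mathbb N^2$ with $|b|\le s$. By Lemma 2 it is zero. So is its part of degree $s$, and (2) gives $B_{ij}(\mathbf 1-c)=0$. (Leading coefficients are extracted in the same way in the proof of [4, Lemma 6.1], where the purpose is to bound a dimension.)

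*Case $s=1$.* Here $P=(t_2-t_1)B_{00}$. Let $g$ be the differential polynomial multilinear in $x_3,\dots,x_n$ with symbol $B_{00}$; if $n=2$, it is a scalar. Regard $B_{00}$ as a polynomial in the $n-1$ variables $t_2,\dots,t_n$. It is then the symbol of $x_2\,g$, and it is admissible of degree $d-1<n-1$.

By the induction on $n$, the element $x_2\,g$ is a linear combination of multilinear products of $n-d$ Lie monomials in $x_2,\dots,x_n$. Apply the homomorphism of differential algebras that sends $x_2$ to $[x_1,x_2]$ and fixes $x_3,\dots,x_n$. It takes Lie monomials to Lie monomials. So $[x_1,x_2]\,g$ is a linear combination of multilinear products of $n-d$ Lie monomials in $x_1,\dots,x_n$. Its symbol is $P$, so $P\in L(n,d)$.

*Case $s\ge2$.* Now $0\le d-s<n-2$. By the induction on $n$, each $B_{ij}$ is a linear combination of symbols of multilinear products $u_1\cdots u_r$ of Lie monomials in $x_3,\dots,x_n$, where
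$$r=(n-2)-(d-s)\ \ge\ s-1=i+j .$$
Given such a product, let $i$ of its factors act on $x_1$ and $j$ others act on $x_2$. That is, writing $\operatorname{ad}u=[u,\,\cdot\,]$, form
$$h=\bigl[\,\operatorname{ad}u_1\cdots\operatorname{ad}u_i\,(x_1),\ \operatorname{ad}u_{i+1}\cdots\operatorname{ad}u_{i+j}\,(x_2)\,\bigr]\;u_{s}\cdots u_r ,$$
where empty strings of factors are omitted. This is a multilinear product of $1+r-(s-1)=n-d$ Lie monomials, so $P_h\in L(n,d)$.

By (1), $P_h$ is $P_{u_1\cdots u_r}$ multiplied by $i$ factors of the form $t_1+\ell$, by $j$ factors of the form $t_2+\ell$, and by one factor $t_2-t_1+\ell$. Here each $\ell$ stands for some linear form in $t_3,\dots,t_n$. Therefore
$$P_h=(t_2-t_1)\,t_1^it_2^j\,P_{u_1\cdots u_r}+(\text{terms of degree}<s\text{ in }t_1,t_2).$$
Comparing with (2) and taking linear combinations, we obtain $Q\in L(n,d)$ such that $P-Q$ has degree less than $s$ in $t_1,t_2$.

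Let $\tau$ exchange $t_1$ and $t_2$. Since $\tau P=-P$,
$$P-\tfrac12(Q-\tau Q)=\tfrac12\bigl((P-Q)-\tau(P-Q)\bigr).$$
This polynomial is admissible by Lemma 1, changes sign under $\tau$, and has degree less than $s$ in $t_1,t_2$. It is therefore zero or, by the induction on $s$, an element of $L(n,d)$. Since $Q-\tau Q\in L(n,d)$, we conclude that $P\in L(n,d)$.

This proves the Claim, and with it Theorems B and A. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### An example

The proof is an algorithm for finding a Lie expression. Let $W$ be the Wronskian of $x_1,x_2,x_3$. The symbol of $Wx_4$ is $P=(t_2-t_1)(t_3-t_1)(t_3-t_2)$. It is admissible, because three distinct elements of $\mathbb N$ have sum at least $3$.

Here $s=3$ and $P^{\mathrm{top}}=(t_2-t_1)t_1t_2$, so we take $h=[[x_3,x_1],[x_4,x_2]]$. Subtracting $\frac12(P_h-\tau P_h)$ from $P$ leaves
$$\tfrac12(t_2-t_1)(t_4-t_3)(t_1+t_2-t_3-t_4),$$
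which is the symbol of $\frac12[[x_3,x_4],[x_1,x_2]]$. Hence
$$2\,Wx_4=[[x_3,x_1],[x_4,x_2]]+[[x_4,x_1],[x_3,x_2]]+[[x_3,x_4],[x_1,x_2]].$$

### The differential form of the criterion

For $k\ge1$ put $\mathcal D_k=\sum_i\bigl(t_i\partial_i^{k+1}-(k+1)\partial_i^k\bigr)$. For completeness we deduce the second form of the criterion, [4, Theorem 1.2]. The deduction uses the difference operator of [1, §3.2], where the method is credited to Kirillov.

**Corollary.** *Let $n\ge2$. An element $f\in\mathrm{Nov}(n)$ is a Lie element if and only if $\mathcal D_1P_f=\mathcal D_2P_f=0$.*

*Proof.* Put $P=P_f$ and $d=n-1$, and let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis vectors. Taylor's formula and Euler's identity give
$$G(t):=\sum_i(t_i-1)\bigl(P(t+\varepsilon_i)-P(t)\bigr)-d\cdot P(t)=\sum_{k\ge1}\frac{\mathcal D_kP}{(k+1)!}.$$
The polynomial $\mathcal D_kP$ is homogeneous of degree $d-k$. So $\deg G<d$, and $G=0$ if and only if all $\mathcal D_kP$ vanish. Writing $p(b)=P(\mathbf 1-b)$, we have
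$$G(\mathbf 1-b)=(|b|-d)\,p(b)-\sum_i b_i\,p(b-\varepsilon_i).$$
If $P$ is admissible, the right side vanishes for all $b\in\mathbb N^n$ with $|b|<d$, so $G=0$ by Lemma 2. Conversely, if $G=0$, induction on $|b|$ gives $p(b)=0$ for all such $b$. By Theorem A, $f$ is therefore a Lie element if and only if $\mathcal D_kP=0$ for all $k\ge1$.

Finally, a check on monomials gives $[\mathcal D_1,\mathcal D_k]=(1-k)\mathcal D_{k+1}$, so the equations for $k=1,2$ imply all the others. ∎

### Positive characteristic

Sections 2 and 3 divide only by positive integers not exceeding $n$, and by products of these. In particular, Lemma 2 is used there only with $r\le d<n$. So Theorem B also holds, with the same proof, over every field of characteristic greater than $n$.
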